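\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\DCF}{\operatorname{DCF}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Uu}{\mathbb U}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\mathrm d}
\newcommand{\ps}{(\!(\partial^{-1})\!)}

\title[Lascar rank and integrability]{Lascar rank and integrability of evolution equations}
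\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the generic type of an arbitrary evolution equation
$Du=F(u,\partial u,\ldots,\partial^nu)$, $n\geqslant2$, in $\DCF_{0,2}$.
We prove that this type has finite Lascar rank, and that a single differential
function controls all dependence among its realizations, unless all canonical
densities of the equation are conserved up to time-dependent coefficients.
For the equations $Du=P(\partial)u+f(u)\partial u$ the rank is $1$, except for
the viscous Burgers, KdV and modified KdV equations, where it is $\omega$.
\end{abstract}
\maketitle

\section{Introduction and main results}

In an ordinary differentially closed field, a type has finite Lascar rank
exactly when it is finite-dimensional. For several commuting derivations,
McGrail~\cite{McGrail} stated a lower bound for the Lascar rank which would give
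the same equivalence. S\"uer~\cite{Suer} refuted this bound by showing that the
heat equation has rank only $\omega$. Recently Kowalski~\cite{Kowalski} proved
that the generic type of the inviscid Burgers equation $Du=u\partial u$ has
rank $1$, although it is infinite-dimensional. Further examples, obtained with
Freitag and Le\'on S\'anchez, are announced there.

These examples raise the question of what makes the Lascar rank of a partial
differential equation infinite, if dimension does not. We show that, for scalar
evolution equations, infinite rank requires integrability. Every nonintegrable
equation behaves like the inviscid Burgers equation, up to a differential
substitution.

We work in a monster model $(\Uu;D,\partial)\models\DCF_{0,2}$, put
$\C=\ker D\cap\ker\partial$, and fix a small differentially closed subfield $K$.
Consider an \emph{evolution equation}
\begin{equation}\label{evolution}
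 Du=F(u,\partial u,\ldots,\partial^nu),\qquad
 F\in K(u_0,\ldots,u_n),\quad n\geqslant2,
\end{equation}
whose \emph{separant} $\partial F/\partial u_n$ is nonzero. Its \emph{generic
type} $p\in S_1(K)$ is the type of a solution which is $\partial$-transcendental
over $K$. We always have $1\leqslant U(p)\leqslant\omega$.

The standard integrability test for \eqref{evolution} goes back to Chen, Lee and
Liu~\cite{CLL} and to Ibragimov and Shabat; see \cite{MSS,MS}. When the separant
is $1$, the linearized equation has a formal solution
\[
 e^{\lambda x+\lambda^nt}w,\qquad w=w_0+w_1\lambda^{-1}+\cdots,
\]
where $x,t$ are the independent variables. The coefficients $\rho_0,\rho_1,\ldots$
of $\partial w/w$ are the \emph{canonical densities}, and the test requires all
of them to be conserved. We use a more permissive form of it. We call
\eqref{evolution} \emph{formally integrable} if its separant lies in $K$, so that
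it can be normalized to $1$, and each $\rho_k$ is a linear combination of
conserved densities with coefficients depending only on $t$. Here $\rho_k$ may
involve potentials of the preceding densities. Definition~\ref{integrable} makes
this precise, and Remark~\ref{final} shows that time-dependent coefficients
must be allowed.

\begin{theorem}\label{main}
For every equation \eqref{evolution}, at least one of the following holds.
\begin{enumerate}
\item There is $\varphi\in K(u,\partial u,\ldots,\partial^hu)\setminus K$, for
some $h$, such that for all $a_1,\ldots,a_r\models p$ the family
\[
 (\partial^ja_i:1\leqslant i\leqslant r,\ j\geqslant0)
\]
is algebraically independent over $K$ if and only if
$\varphi(a_1),\ldots,\varphi(a_r)$ are pairwise distinct. The type
$\tp(\varphi(a_1)/K)$ is minimal and strictly disintegrated, and
$U(p)\leqslant h+1$.
\item The equation is formally integrable, infinitely many of its canonical
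densities are nontrivial, and pairwise independent realizations of $p$ are
independent.
\item The equation is formally integrable, and all but finitely many of its
canonical densities are trivial.
\end{enumerate}
In particular, if $U(p)$ is infinite, then the equation is formally integrable.
\end{theorem}

Cases (ii) and (iii) correspond to the usual division into soliton-like
($S$-integrable) and linear-like ($C$-integrable) equations; see
\cite[Definition~7]{HS}. We do not prove in general that formal integrability
implies infinite rank. We do obtain a complete answer for the viscous and
dispersive versions of the equation in \cite{Kowalski}.

\begin{theorem}\label{family}
Let $P,f\in(K\cap\C)[\xi]$, where $P$ is monic of degree $n\geqslant2$,
$P(0)=0$, and $f$ is nonconstant. Let $p$ be the generic type of
\[
 Du=P(\partial)u+f(u)\partial u.
\]
If $n=2$ and $\deg f=1$, or if $n=3$, $P$ is odd and $\deg f\leqslant2$, then
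$U(p)=\omega$. In all other cases $U(p)=1$, and for $n\geqslant3$
Theorem~\ref{main}\textup{(i)} holds with $\varphi=f(u)$.
\end{theorem}

The exceptions are the viscous Burgers, KdV and modified KdV equations. By
contrast, any distinct generic solutions of the Kuramoto--Sivashinsky, Kawahara
or KdV--Burgers equation are differentially independent. These are the cases
$f=\xi$ and $P=\xi^4+\xi^2$, $\xi^5+\xi^3$, $\xi^3+\xi^2$.

A dependence between generic solutions is a B\"acklund transformation or a
nonlinear superposition formula. Such relations are commonly taken as evidence
of integrability. Theorem~\ref{main} justifies this without any assumption on
their order or on a spectral parameter. Obstructions to B\"acklund
transformations between two given equations, of a Lie-algebraic kind, can be
found in \cite{IM}.

The proof starts from the idea of \cite{Kowalski}: a dependence intertwines the
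actions of $D$ on K\"ahler differentials, so it preserves their leading
coefficients. Continuing to lower orders, we find that it also preserves the
canonical densities, modulo total derivatives. Suppose that one of them fails
the test. We show that the Hessians of its time derivatives have unbounded
order, extract from them a differential form which every dependence preserves
up to a scalar, and obtain $\varphi$ from this form. The use of quotients of
high-order Hessians as approximate formal symmetries is borrowed from the
theory of conservation laws~\cite{MSS}.

Section~\ref{sec2} contains the preliminaries. In Section~\ref{sec3} we prove
that (i) holds for every equation which is not formally integrable. In
Section~\ref{sec4} we finish the proofs of both theorems, and close with some
remarks and a question.

\section{Preliminaries}\label{sec2}

Fix $a\models p$. By a \emph{field} we mean a small subfield of $\Uu$ closed under
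both derivations, and $K\langle\,\cdot\,\rangle$ is the generated field. We use the
standard descriptions of definable closure and forking in
$\DCF_{0,2}$~\cite{McGrail}. Since $K\langle a\rangle=K(a,\partial a,\ldots)$, the
element $a$ is independent from a field $K'\supseteq K$ if and only if it is
$\partial$-transcendental over $K'$. If instead it satisfies a $\partial$-equation
of order $h$ over $K'$, then
\begin{equation}\label{bound}
 U(a/K')\leqslant\trdeg(K'\langle a\rangle/K')\leqslant h.
\end{equation}
Hence $U(p)\leqslant\omega$.

Let $\Psi=\Uu\ps$ be the skew field of formal pseudodifferential operators. A
\emph{module} is a $\Uu$-vector space $N$ with commuting additive operators
$D,\partial$ satisfying the Leibniz rule. Torsion refers to the ring
$\Uu[\partial]$. The series $\sum_{i\leqslant l}x_i\partial^i$ with $x_i\in N$ form
a $\Psi$-bimodule $N\ps$, where $\partial\circ x=x\partial+(\partial x)$. On such
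series $D$ acts coefficientwise, and the adjoint is given by
$(x\partial^i)^*=(-\partial)^i\circ x$. We write $O(c)$ for a series of order at
most $c$. For $M=\partial^n+m\partial^{n-1}+\cdots\in\Uu[\partial]$, put
\[
 \nabla_MX=DX-[M,X],\qquad \A_MX=DX+XM+M^*X.
\]

\begin{lemma}\label{leading}
Let $X\in N\ps$ have leading term $x\partial^l$. Then
\begin{align*}
 \nabla_MX&=-n(\partial x)\partial^{l+n-1}+O(l+n-2),\\
 \A_MX&=\begin{cases}
 2x\,\partial^{l+n}+O(l+n-1)&\text{if $n$ is even},\\
 (2mx-n\partial x)\,\partial^{l+n-1}+O(l+n-2)&\text{if $n$ is odd}.
 \end{cases}
\end{align*}
If $N$ is torsion-free, both operators are injective and strictly increase the order.
\end{lemma}
\begin{proof}
This follows from the Leibniz rule. The term $DX$ does not contribute, since
$n\geqslant2$.
\end{proof}

For a field $K'\supseteq K$, the K\"ahler differentials $\Omega_{\Uu/K'}$ form a
module, and $\dd$ commutes with $D$ and $\partial$. We put
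\[
 \Omega(K')=\Psi\otimes_{\Uu[\partial]}\Omega_{\Uu/K'},\qquad \Omega=\Omega(K).
\]
These are torsion-free modules, with $D(X\omega)=(DX)\omega+XD\omega$. Since $\Psi$
is flat over the Ore domain $\Uu[\partial]$, elements of $\Uu$ are
$\partial$-algebraically independent over $K'$ if and only if their differentials
are $\Psi$-linearly independent in $\Omega(K')$. In particular, the natural map
$\Omega\to\Omega(K')$ is injective on $\Psi\,\dd b$ whenever $b$ is
$\partial$-transcendental over $K'$. The group $\Aut(\Uu/K)$ acts on $\Omega$.
Automorphisms and $\dd$ are applied to series coefficientwise.
Equation~\eqref{evolution} gives
\[
 D\,\dd a=L\,\dd a,\qquad
 L=\sum_{i=0}^n\frac{\partial F}{\partial u_i}(a,\ldots,\partial^na)\,\partial^i.
\]

\begin{definition}
We call $g\in\Aut(\Uu/K)$ a \emph{B\"acklund automorphism} if there is a field
$K'\supseteq K$, called a \emph{witness}, over which $a$ and $ga$ are each
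$\partial$-transcendental but are $\partial$-algebraically dependent. An
\emph{invariant} is an element of $\Uu$ fixed by all B\"acklund automorphisms.
\end{definition}

Every automorphism fixing $K\langle a\rangle$ is a B\"acklund automorphism, with
witness $K$. Hence all invariants lie in $K\langle a\rangle$.

\begin{lemma}\label{invariant}
If $\varphi(a)\notin K$ is an invariant, then Theorem~\ref{main}\textup{(i)} holds
for $\varphi$.
\end{lemma}
\begin{proof}
Realizations with the same value of $\varphi$ are dependent. Conversely, let
$a_1,\ldots,a_r$ be a minimal dependent family of realizations of $p$, so
$r\geqslant2$. We may assume that $a_1=a$ and $a_2=ga$ with $g\in\Aut(\Uu/K)$. Then
$K\langle a_3,\ldots,a_r\rangle$ is a witness for $g$, so $\varphi(a_1)=\varphi(a_2)$.

It follows that distinct realizations of $\tp(\varphi(a)/K)$ are independent. So
this type is strictly disintegrated and has rank $1$
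\cite[Lemma~2.1]{Kowalski}. Now \eqref{bound} and the Lascar inequality give
$U(p)\leqslant h+1$.
\end{proof}

Let $g$ be a B\"acklund automorphism with witness $K'$. In $\Omega(K')$ we have
$\dd(ga)=B\,\dd a$ for a unique nonzero $B\in K'\langle a,ga\rangle\ps$. Applying $D$
gives
\begin{equation}\label{B}
 DB=(gL)B-BL.
\end{equation}
Comparing leading coefficients, we see that the separant is an invariant.

By Lemma~\ref{invariant}, we may therefore assume that the separant $s$ lies in
$K$. Choose $x\in K$ with $s(\partial x)^n=1$, and put
$\partial'=(\partial x)^{-1}\partial$ and $D'=D-(Dx)\partial'$. These derivations
commute, because their commutator is a multiple of $\partial$ which kills $x$.
They define the same structure over $K$, and with respect to them the separant is
$1$. \emph{From now on $L$ is monic.}

For a field $E\supseteq K\langle a\rangle$, let $\Omega_E\subseteq\Omega$ be the
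$\Uu$-span of $\dd E$. It is a submodule containing $\Uu[\partial]\dd a$. We call
$E$ a \emph{covering} if
\[
 \dim_\Uu\bigl(\Omega_E/\Uu[\partial]\dd a\bigr)<\infty.
\]
Informally, $E$ involves only finitely many nonlocal variables.

\begin{lemma}\label{generator}
Let $E$ be a covering. The $E$-span of $\dd E$ equals $E[\partial]\vartheta$ for
some $\vartheta$. We have $\dd a=A\vartheta$ and $D\vartheta=M\vartheta$, where
$A,M\in E[\partial]$ and $M$ is monic of order $n$.
\end{lemma}
\begin{proof}
Every element of $E$ is $\partial$-algebraic over $K\langle a\rangle$, so
$\dd E\subseteq E\ps\dd a$. Linear independence in $E\ps/E[\partial]$ is preserved
when scalars are extended to $\Uu$. Thus the $E$-span of $\dd E$ is a finitely
generated torsion-free $E[\partial]$-module of rank one. It is free, since
$E[\partial]$ is a principal ideal domain, and it is closed under $D$. Finally,
$LA=DA+AM$ shows that $M$ is monic of order $n$.
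\end{proof}

The \emph{variational derivative} of a density $\rho\in E$ is the unique
$\delta\rho\in E$ such that
\[
 \dd\rho\equiv(\delta\rho)\vartheta\pmod{\partial\Omega_E}.
\]
Explicitly, if $\dd\rho=Q\vartheta$, then $\delta\rho=Q^*(1)$. It follows that
\begin{equation}\label{gradient}
 \delta(D\rho)=D(\delta\rho)+M^*(\delta\rho).
\end{equation}
We call $\rho$ \emph{trivial} if $\delta\rho=0$, \emph{conserved} if $D\rho$ is
trivial, and \emph{quasi-conserved} if the elements $\delta(D^j\rho)$,
$j\geqslant0$, are linearly dependent over $\ker\partial$. The last condition says
that $\int\rho\,dx$ satisfies a linear differential equation in $t$. After
adjoining the solutions of that equation, $\rho$ becomes a
$\ker\partial$-linear combination of conserved densities.

\begin{lemma}\label{potential}
Let $\partial\eta=\dd\rho$, and let $\nu$ be the class of $\eta$ in $\Omega/\Omega_E$.
Then $\rho$ is trivial if and only if $\nu=0$. It is quasi-conserved if and only
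if the vectors $D^j\nu$ span a finite-dimensional $\Uu$-space.
\end{lemma}
\begin{proof}
The vectors $D^j\nu$ are killed by $\partial$, so a minimal linear relation among
them can be taken with coefficients $c_j\in\ker\partial$. Since $\partial$ is
injective on $\Omega$, for such $c_j$ we have
\[
 \sum c_jD^j\nu=0\iff\sum c_j\dd(D^j\rho)\in\partial\Omega_E
 \iff\sum c_j\delta(D^j\rho)=0.\qedhere
\]
\end{proof}

We now define the canonical densities. Fix a monic $L_0\in K[\partial]$ of order
$n$, for example $\partial^n$. There is $W=w_0+w_1\partial^{-1}+\cdots\in\Psi$ with
$w_0\neq0$ and
\begin{equation}\label{W}
 DW=LW-WL_0.
\end{equation}
Indeed, put $E_k=K\langle a,w_0,\ldots,w_{k-1}\rangle$, and let $l$ be the
coefficient of $\partial^{n-1}$ in $L-L_0$. The coefficient of $\partial^{n-1-k}$ in
\eqref{W} equates $n\partial w_k+lw_k$ with an element of $E_k$, which is zero for
$k=0$. These equations can be solved successively in $\Uu$, and all the $w_k$ are
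$\partial$-algebraic over $K\langle a\rangle$. Write
\[
 \sum_{k\geqslant0}w_k\lambda^{-k}=w_0\exp\Bigl(\sum_{k\geqslant1}\sigma_k\lambda^{-k}\Bigr),
\]
and put
\[
 \rho_0=\partial w_0/w_0,\quad\eta_0=\dd w_0/w_0,\qquad
 \rho_k=\partial\sigma_k,\quad\eta_k=\dd\sigma_k\quad(k\geqslant1).
\]
Then $\rho_k\in E_k$, and
\begin{equation}\label{eta}
 \partial\eta_k=\dd\rho_k,\qquad
 \eta_k-\dd w_k/w_0\in\Omega_{E_k},\qquad
 \Omega_{E_{k+1}}=\Omega_{E_k}+\sum_j\Uu D^j\eta_k.
\end{equation}
By Lemma~\ref{potential}, if $E_k$ is a covering, then $E_{k+1}$ is a covering if
and only if $\rho_k$ is quasi-conserved on $E_k$. Moreover,
$\Omega_{E_{k+1}}=\Omega_{E_k}$ if and only if $\rho_k$ is trivial on $E_k$.

\begin{definition}\label{integrable}
Equation~\eqref{evolution} is \emph{formally integrable} if its separant lies in
$K$ and, successively, each canonical density $\rho_k$ is quasi-conserved on
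$E_k$.
\end{definition}

The proof of Theorem~\ref{main} applies to every choice of $x$, $L_0$ and $W$.

\begin{lemma}\label{constant}
Suppose that $Y,\Lambda\in\Psi$ satisfy $DY=\Lambda Y-YL_0$ and $\dd\Lambda=0$. Then
$\dd Y=0$.
\end{lemma}
\begin{proof}
If $Y\neq0$, then $\nabla_{L_0}(Y^{-1}\dd Y)=0$, and Lemma~\ref{leading} applies.
\end{proof}

For a B\"acklund automorphism $g$ and a witness, define $Z\in\Psi$ by
\begin{equation}\label{Z}
 BW=(gW)Z,
\end{equation}
and let $z$ be its leading coefficient. Equations \eqref{B} and \eqref{W} give
$\nabla_{L_0}Z=0$. Hence $\partial z=0$ and $\dd Z=0$.

\section{The independence theorem}\label{sec3}

Fix $k$ such that $E_k$ is a covering, and a covering $E\subseteq E_k$ containing
$\rho_k$. Take $\vartheta,A,M$ for $E$ from Lemma~\ref{generator}, and put
\[
 V=A^{-1}W,\qquad \Theta=(\dd V)V^{-1}\in\Omega\ps.
\]
Then
\begin{equation}\label{Theta}
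 DV=MV-VL_0,\qquad \nabla_M\Theta=\dd M.
\end{equation}
Let $\gamma_j=\delta(D^j\rho_k)$, and define the \emph{Hessians}
$H_j\in E[\partial]$ by $\dd\gamma_j=H_j\vartheta$. Write $M^*=\sum m_i\partial^i$ and
$\dd m_i=\ell_i\vartheta$. Applying $\dd$ to \eqref{gradient}, we get
\begin{equation}\label{H}
 H_{j+1}=\A_MH_j+T_j,\qquad T_j=\sum_i(\partial^i\gamma_j)\ell_i.
\end{equation}
Put $G_j=V^*H_jV$. Since $\A_{L_0}G_j=V^*(\A_MH_j)V$, we have
\begin{equation}\label{G}
 G_{j+1}=\A_{L_0}G_j+O(c),\qquad \dd G_{j+1}=\A_{L_0}\dd G_j+O(c),
\end{equation}
where $c$ is a fixed bound for the orders of all the $V^*T_jV$.

In the next two lemmas $E=E_k$. Let $\nu$ be the class of $\eta_k$ in
$\Omega/\Omega_E$, and let $\bar\Theta$ be the reduction of $\Theta$ modulo
$\Omega_E$. By \eqref{eta} and \eqref{Theta},
\begin{equation}\label{bar}
 \bar\Theta=\nu\,\partial^{-k}+O(-k-1),\qquad\nabla_M\bar\Theta=0.
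\end{equation}

\begin{lemma}\label{unbounded}
If $E=E_k$ and $\rho_k$ is not quasi-conserved, then the orders of the $H_j$ are
unbounded.
\end{lemma}
\begin{proof}
Suppose that they are bounded. Make $N=\Uu^{\mathbb N}$ into a module by
\[
 (\partial y)_j=\partial(y_j),\qquad (Dy)_j=D(y_j)-y_{j+1}.
\]
Then $\gamma=(\gamma_j)$ is an element of $N$, while $H=(H_j)$ and $T=(T_j)$ are
elements of $N[\partial]$. Equations \eqref{gradient} and \eqref{H} become
\[
 D\gamma=-M^*\gamma,\qquad \A_MH+T=0.
\]
The $\gamma_j$ are linearly independent over $\ker\partial$, so no nonzero operator
in $\Uu[\partial]$ kills $\gamma$. Let $N_0\subseteq N$ consist of the elements which
are torsion modulo $\Uu[\partial]\gamma$. This is a submodule, $N/N_0$ is
torsion-free, and $T\in N_0[\partial]$. Lemma~\ref{leading}, applied to $N/N_0$, gives
$H\in N_0[\partial]$.

The space $\Psi\otimes_{\Uu[\partial]}N_0$ has basis $\gamma$. Taking coordinates
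gives a $\Uu[\partial]$-linear map $\pi:N_0\to\Psi$ with
\[
 \pi(\gamma)=1,\qquad\pi(Dy)=D\pi(y)-\pi(y)M^*.
\]
Put $\vartheta_i=\partial^i\vartheta\in\Omega_E$ and define
\[
 \Phi:N_0[\partial]\longrightarrow\Omega_E\ps,\qquad
 \sum y_i\partial^i\longmapsto\sum\vartheta_i\,\pi(y_i).
\]
This map commutes with left multiplication by $\Uu$ and by $\partial$. Using
$D\vartheta=M\vartheta$, we also obtain
\[
 \Phi(DX+XM)=D\Phi(X)-\Phi(X)M^*,\qquad\Phi(T)=\dd M^*.
\]
Therefore $\Gamma=\Phi(H)$ satisfies $D\Gamma+[M^*,\Gamma]+\dd M^*=0$. Taking
adjoints gives $\nabla_M\Gamma^*=-\dd M$. By \eqref{Theta} and
Lemma~\ref{leading}, we get $\Theta=-\Gamma^*$. Thus $\bar\Theta=0$ and $\nu=0$,
contrary to Lemma~\ref{potential}.
\end{proof}

\begin{lemma}\label{nonconstant}
If $E=E_k$ and $\rho_k$ is not quasi-conserved, then $\ord\dd G_j>c$ for some $j$.
\end{lemma}
\begin{proof}
Suppose not. Modulo $\Omega_E$, the series $\dd G_j$ equals
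$V^*(\bar\Theta^*H_j+H_j\bar\Theta)V$. Hence the orders of
\[
 X_j=\bar\Theta^*H_j+H_j\bar\Theta
\]
are bounded. Recall that $\nu\neq0$. If $k=0$, then \eqref{bar} gives
$\ord X_j=\ord H_j$, which contradicts Lemma~\ref{unbounded}. So $k\geqslant1$.

By Lemma~\ref{unbounded}, choose $j,j'$ with $\ord H_j$ large and
$r=\ord H_{j'}-\ord H_j>0$. Put $S=H_j^{-1}H_{j'}$. If $\ord H_j$ is large enough, then
\begin{equation}\label{commute}
 [\bar\Theta,S]=H_j^{-1}(X_jS-X_{j'})=O(r-k-n-1).
\end{equation}
We now follow Schur's argument on commuting operators. Choose
$R=b\partial+\cdots\in\Psi$ with $R^r=S$. If $X=y\partial^{-i}+O(-i-1)$, then the
coefficient of $\partial^{r-i-1}$ in $[X,S]$ is $-rb^{r-i}\partial(b^iy)$. When it
vanishes, $(b^iy)R^{-i}$ commutes with $S$, and $X-(b^iy)R^{-i}=O(-i-1)$. By
\eqref{commute}, we can apply this for $i=k,\ldots,k+n-1$. We obtain
\[
 \bar\Theta=\sum_{i=k}^{k+n-1}\mu_iR^{-i}+O(-k-n),\qquad
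 \partial\mu_i=0,\qquad\mu_k=b^k\nu.
\]
Applying the derivation $\nabla_M$ gives
\[
 0=\sum_i(D\mu_i)R^{-i}+\sum_i\mu_i\nabla_M(R^{-i})+O(-k-1).
\]
Let $e=\ord\nabla_MR$. For $i\geqslant1$, the order of $\nabla_M(R^{-i})$ is $e-i-1$.
If $e\geqslant2$, nothing can cancel the leading term of $\mu_k\nabla_M(R^{-k})$.
Hence $e\leqslant1$, and the coefficient of $\partial^{-k}$ shows that
$D\mu_k\in\Uu\mu_k$. So $\Uu\nu$ is closed under $D$, contrary to
Lemma~\ref{potential}.
\end{proof}

Hessians transform as tensors only up to an error whose order depends on the
B\"acklund automorphism. The next result shows that applying $\dd$ makes the
bound uniform. Here $E$ may again be smaller than $E_k$.

\begin{proposition}\label{comparison}
Let $g$ be a B\"acklund automorphism with witness $K'$.
\begin{enumerate}
\item If $\dd G_j$ has order greater than $c$ and leading coefficient $\omega$, then
$\omega=z^2g\omega$ in $\Omega(K')$.
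\item If $n$ is even and $G_j$ has order greater than $c$ and leading coefficient
$y$, then $y=z^2gy$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work in $\Omega(K')$. Put $C_i=G_i-Z^*(gG_i)Z$.

\smallskip
\noindent\textbf{Claim.} The orders of the $C_i$ are bounded.

\begin{proof}[Proof of Claim]
Let $\tilde E$ be the compositum of $K'$, $E_k$ and $gE_k$. By
Lemma~\ref{generator}, the $\tilde E$-span of $\dd\tilde E$ is generated over
$\tilde E[\partial]$ by two elements. It is torsion-free of rank one, so it equals
$\tilde E[\partial]\tilde\vartheta$ for some $\tilde\vartheta$. Then
$\tilde\Omega=\Uu[\partial]\tilde\vartheta$ is closed under $D$.

Apply $\dd$ to \eqref{Z} and reduce modulo $\tilde\Omega$. The coefficients of $B$ lie
in $\tilde E$ and $\dd Z=0$, so $B\,\dd W\equiv\dd(gW)Z$. The first $k$ coefficients of
$W$ and of $gW$ also lie in $\tilde E$, and the leading coefficient of $B$ is
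$z\,gw_0/w_0$. Comparing the terms of order $\ord B-k$, we get
\[
 \dd w_k/w_0\equiv\dd(gw_k)/gw_0\pmod{\tilde\Omega}.
\]
By \eqref{eta}, we have $\eta_k-g\eta_k\in\tilde\Omega$. Applying $\partial D^i$ gives
\[
 \gamma_i\vartheta\equiv(g\gamma_i)\,g\vartheta\pmod{\partial\tilde\Omega}.
\]
Write $\vartheta=A_1\tilde\vartheta$ and $g\vartheta=A_2\tilde\vartheta$ with
$A_1,A_2\in\tilde E[\partial]$. The last congruence means that
$A_1^*(\gamma_i)=A_2^*(g\gamma_i)$. Apply $\dd$ to this equality. The terms coming
from the coefficients of $A_1^*$ and $A_2^*$ have order bounded independently of
$i$. Hence so does
\[
 A_1^*H_iA_1-A_2^*(gH_i)A_2.
\]
Finally, $BAA_1=(gA)A_2$, so \eqref{Z} shows that $Y=A_1^{-1}V$ satisfies
$A_2Y=(gV)Z$. Multiplying the displayed operator by $Y^*$ on the left and by $Y$ on
the right gives $C_i$.
\end{proof}

Under either hypothesis, the orders of the $G_i$ are unbounded, by \eqref{G} and
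Lemma~\ref{leading}. The claim then forces $\ord Z=0$. The operator $\A_{L_0}$
commutes with $g$, with $\dd$, and with $X\mapsto Z^*XZ$. Therefore
\[
 C_{i+1}=\A_{L_0}C_i+O(c),\qquad\dd C_{i+1}=\A_{L_0}\dd C_i+O(c).
\]
If $\ord\dd C_j>c$, then the orders of the $\dd C_i$ tend to infinity by
Lemma~\ref{leading}, contrary to the claim. Hence
\[
 \dd G_j-Z^*(g\,\dd G_j)Z=\dd C_j=O(c),
\]
and comparing leading coefficients gives (i). For even $n$, the same argument gives
$C_j=O(c)$, which proves (ii).
\end{proof}

\begin{theorem}\label{independence}
If \eqref{evolution} is not formally integrable, then it has an invariant outside
$K$. Hence Theorem~\ref{main}\textup{(i)} holds.
\end{theorem}
\begin{proof}
Suppose that all invariants lie in $K$; in particular, the separant does. Let $k$
be least such that $\rho_k$ is not quasi-conserved, and take $E=E_k$.
Lemma~\ref{nonconstant} and Proposition~\ref{comparison} provide a nonzero
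$\omega\in\Psi\,\dd a$ such that
\begin{equation}\label{omega}
 \omega=z^2g\omega\quad\text{in }\Omega(K')
\end{equation}
for every B\"acklund automorphism $g$ and every witness $K'$.

Write $\omega=YW^{-1}\dd a$ and $D\omega=\Lambda\omega$ with $Y,\Lambda\in\Psi$. Then
$DY=\Lambda Y-YL_0$. Applying $D$ to \eqref{omega} and using $\partial z=0$, we get
\[
 \Lambda-g\Lambda=2Dz/z\in\ker\partial.
\]
So the $\partial$-derivative of each coefficient of $\Lambda$ is an invariant, and
therefore lies in $K$. Thus $\dd\Lambda=0$, and Lemma~\ref{constant} gives $\dd Y=0$.

Now let $g$ fix $K\langle a\rangle$, and take $K'=K$. Then $B=1$ and $z=w_0/gw_0$, so
\eqref{omega} says that $g$ fixes $w_0^{-2}\omega$. Consequently
\[
 X=w_0^{-2}YW^{-1}
\]
has coefficients in $K\langle a\rangle=E_0$. Its leading coefficient is $y/w_0^3$,
where $y$ is the leading coefficient of $Y$. As $\dd y=0$, we get
$\dd w_0\in\Omega_{E_0}$. Since $W=X^{-1}w_0^{-2}Y$, all coefficients of $\dd W$ lie in
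$\Omega_{E_0}$. Then $\rho_k$ is trivial, a contradiction.
\end{proof}

\section{Rank computations}\label{sec4}

\begin{proof}[Completion of the proof of Theorem~\ref{main}]
By Theorem~\ref{independence}, we may assume that the equation is formally
integrable. It suffices to show that (iii) holds if there is a minimal dependent
family $a,ga,a_3,\ldots,a_r$ of realizations of $p$ with $r\geqslant3$.

Use the witness $K\langle a_3,\ldots,a_r\rangle$ to write $W=B^{-1}(gW)Z$, and put
$K''=K\langle ga,a_4,\ldots,a_r\rangle$. In $\Omega(K'')$ we have $\dd(gW)=\dd Z=0$, and
$B$ has coefficients in $K''\langle a,a_3\rangle$. So the coefficients of $\dd W$ lie in
the module
\[
 \Uu[\partial]\dd a+\Uu[\partial]\dd a_3.
\]
This module is finite-dimensional modulo $\Uu[\partial]\dd a$, because $a_3$ is
$\partial$-algebraic over $K''\langle a\rangle$. By minimality of the family,
$\Psi\,\dd a$ embeds in $\Omega(K'')$. Hence the chain $(\Omega_{E_k})$ stabilizes,
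which is (iii).
\end{proof}

We turn to Theorem~\ref{family}. Take $L_0=P(\partial)$ and $E=E_0$, and abbreviate
$f(a)$ to $f$. Then
\[
 M=L=P(\partial)+\partial\circ f,\qquad V=W,\qquad T_j=-f'(a)(\partial\gamma_j),
\]
so we can take $c=0$. For $n\geqslant3$ we choose $w_0=1$.

\begin{lemma}\label{criterion}
Let $n\geqslant3$, let $E_k$ be a covering, and let $\rho_k\in E_0$. Suppose that, up
to a nonzero constant factor and a conserved density on $E_0$, the density $\rho_k$
is one of the following, where $Q,h\in(K\cap\C)[\xi]$ and $Q$ is even:
\begin{enumerate}
\item $\frac12aQ(\partial)a+h(a)$, with $\deg Q\leqslant n-3$ and $\deg h\geqslant3$;
\item $\frac12aQ(\partial)a$, with $n$ odd and $Q$ monic of degree $e\geqslant2$;
\item $\frac12a^2$, with $P$ not odd.
\end{enumerate}
Then $f(a)$ is an invariant.
\end{lemma}
\begin{proof}
Adding a conserved density does not change $G_j$ for $j\geqslant1$, so we may compute
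with the listed densities. We have
\[
 \dd G_j=W^*\Xi_jW,\qquad\Xi_j=\dd H_j+\Theta^*H_j+H_j\Theta.
\]
Let $m$ be the coefficient of $\xi^{n-1}$ in $P$. The two highest terms of
$\nabla_L\Theta=\dd L$ give
$\Theta=\theta_1\partial^{2-n}+\theta_2\partial^{1-n}+O(-n)$, where
\[
 \theta_1=-\frac1n\,\partial^{-1}\dd f,\qquad
 \theta_2=\frac{n-3}{2n}\,\dd f+\frac{(n-1)m}{n^2}\,\partial^{-1}\dd f.
\]
In case (i), $H_0=Q(\partial)+h''(a)$, so $\Xi_0$ has order $0$ and leading coefficient
$\dd h''(a)$. In case (ii), $H_0=Q(\partial)$, and $\Xi_0$ has order $e+1-n$ and leading
coefficient
\[
 (e+n-2)\partial\theta_1+2\theta_2
 =\Bigl(-\frac{e+1}{n}+\frac{2(n-1)m}{n^2}\,\partial^{-1}\Bigr)\dd f.
\]
In case (iii) with $n$ even, $\Xi_0$ has order $2-n$ and leading coefficient
$2\theta_1$. In case (iii) with $n$ odd, $H_1=P(\partial)+P(-\partial)$ has order at least
$2$, and the computation for (ii) applies to $\Xi_1$.

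By \eqref{G} and Lemma~\ref{leading}, in each case $\dd G_1$ or $\dd G_2$ has positive
order and leading coefficient $Y\dd v(a)$. Here $Y\in\Psi$ is nonzero, $v$ is a
nonconstant polynomial, and both have coefficients in $K\cap\C$.
Proposition~\ref{comparison} gives $\dd v(a)=z^2\dd v(ga)$ for every B\"acklund
automorphism $g$. Thus $B\in\Uu$. Since $w_0=1$, we have $B=z$, so $\partial B=0$. The
coefficient of $\partial$ in \eqref{B} now gives $f(ga)=f(a)$.
\end{proof}

\begin{proposition}\label{rankone}
Outside the exceptional cases of Theorem~\ref{family}, we have $U(p)=1$. If moreover
$n\geqslant3$, then $f(a)$ is an invariant.
\end{proposition}
\begin{proof}
Assume first that $n\geqslant3$. By Lemma~\ref{invariant}, it suffices to find a density
as in Lemma~\ref{criterion}. With $\sigma=\sum\sigma_k\lambda^{-k}$ and
$\rho=\partial\sigma$, equation \eqref{W} reads
\begin{equation}\label{riccati}
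 D\sigma=e^{-\sigma}P(\lambda+\partial)(e^\sigma)-P(\lambda)+(\lambda+\rho)f+\partial f.
\end{equation}
Its coefficient of $\lambda^{n-1-k}$ determines $\rho_k$. We take $\sigma_k=0$ for
$k<n-2$, and then $\rho_{n-2}=-f/n$. As long as $D\rho_k=\partial J_k$ for a differential
polynomial $J_k$ in $a$ without constant term, we choose $\sigma_k$ with $D\sigma_k=J_k$.
Below, $\equiv$ denotes equality modulo total $\partial$-derivatives. The density $a$ is
conserved, and so is $a^2$ when $P$ is odd.

If $\deg f\geqslant3$, Lemma~\ref{criterion}(i) applies to $\rho_{n-2}$. Otherwise, after an
affine change of $u$ and a change of the linear term of $P$, we may assume that $f=a^2$
or $f=a$.

\smallskip
\noindent\emph{The case $f=a^2$.} If $P$ is not odd, Lemma~\ref{criterion}(iii) applies to
$\rho_{n-2}$. Let $P$ be odd, so that $n\geqslant5$. For $k<2n-3$, the density $\rho_k$ is
obtained from $a^2$ by a constant-coefficient operator, so it is conserved. We have
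$D(a^2)=\partial J$ with $J\equiv aP'(\partial)a+a^4/2$. The coefficient of
$\lambda^{2-n}$ in \eqref{riccati} gives, modulo multiples of $a^2$,
\[
 -\frac Jn\equiv n\rho_{2n-3}+\binom n2\frac{a^4}{n^2}-\frac{a^4}{n}.
\]
Put $P_0=P/\xi$. The energy $\mathcal E=\frac12aP_0(\partial)a+\frac1{12}a^4$ is
conserved, and, again modulo multiples of $a^2$,
\[
 -n^2\rho_{2n-3}-2n\mathcal E\equiv a(P'-nP_0)(\partial)a+\frac{n-3}{3}\,a^4.
\]
So Lemma~\ref{criterion}(i) applies.

\smallskip
\noindent\emph{The case $f=a$.} By the linear part of \eqref{riccati}, the part of $\rho$
which is linear in $a$ is $r(\partial)a$, where
\[
 r(\xi)=-\frac{\xi(\lambda+\xi)}{P(\lambda+\xi)-P(\lambda)-P(\xi)}
\]
is expanded in powers of $\lambda^{-1}$. This part contributes the quadratic term
$r(\partial)(a^2/2)$ to $D\sigma$. The nonlinear part of $\rho$ has degree at most $3-2n$ in
$\lambda$. Hence its contribution to $D\sigma$, and all terms of degree at least three in $a$,
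affect $\rho_k$ only for $k\geqslant3n-4$. Below this index, the quadratic part of
\eqref{riccati} shows that the quadratic part $\rho^{(2)}$ of $\rho$ satisfies
$P'(\lambda)\rho^{(2)}\equiv\frac12a\,q(\partial)a$, where
\[
 q(\xi)=r(0)-r(\xi)-r(-\xi)
 -r(\xi)r(-\xi)\frac{P(\lambda+\xi)-2P(\lambda)+P(\lambda-\xi)}{\xi^2}.
\]
Put $y=\xi/\lambda$. For $n\geqslant4$, the highest homogeneous parts of $r$ and $q$ in
$(\lambda,\xi)$ are
\begin{gather*}
 -\frac{\lambda^{2-n}}n\Bigl(1+\frac{3-n}2\,y+\frac{(n-1)(n-5)}{12}\,y^2+\cdots\Bigr),\\
 \frac{\lambda^{2-n}}n\Bigl(2-n+\frac{n^2-1}{12}\,y^2+\cdots\Bigr).
\end{gather*}
The terms free of $y$ are also correct for $n=3$. Thus $\rho_k$ is linear, hence conserved,
for $k<2n-3$, and
\[
 \rho_{2n-3}\equiv\frac{2-n}{2n^2}\,a^2\quad\text{modulo multiples of }a.
\]
If $P$ is not odd, Lemma~\ref{criterion}(iii) applies. If $P$ is odd, then $n\geqslant5$, the
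densities $\rho_{2n-3}$ and $\rho_{2n-2}$ are conserved, and
\[
 \rho_{2n-1}\equiv\frac{n^2-1}{24n^2}\,a\,\partial^2a
 \quad\text{modulo multiples of $a$ and $a^2$}.
\]
So Lemma~\ref{criterion}(ii) applies.

\smallskip
It remains to treat $n=2$ and $\deg f\geqslant2$. Here $\rho_0=-f/2$, and $G_1$ has order $2$
and leading coefficient $-w_0^2f''(a)$. Taking logarithmic $\partial$-derivatives in
Proposition~\ref{comparison}(ii), we see that
\[
 \varphi(a)=f(a)-\partial(f''(a))/f''(a)
\]
is an invariant. By Lemma~\ref{invariant}, it suffices to show that $a$ is algebraic over
$K_1=K\langle\varphi(a)\rangle$. This is clear if $\deg f=2$. Suppose that $\deg f\geqslant3$ and
that $a$ is transcendental over $K_1$. Then $E_0=K_1(a)$, and $\Omega_{E_0/K_1}$ has basis
$\alpha=\dd f''(a)/f''(a)$. In this space
\[
 \partial\alpha=\dd f=\kappa(a)\alpha,\qquad\kappa=f'f''/f'''.
\]
Writing $D\alpha=J\alpha$, we get $D(\kappa(a))=\partial J$. But $\kappa$ has degree $\deg f$ at
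infinity, so $\kappa''\neq0$. By the computation \eqref{H}, the Hessian of $D(\kappa(a))$ has
leading term $2\kappa''(a)\partial^2$, a contradiction.
\end{proof}

The exceptional cases follow from the classical Cole--Hopf and Miura~\cite{Miura}
transformations.

\begin{proposition}\label{rankomega}
In the exceptional cases of Theorem~\ref{family}, we have $U(p)=\omega$.
\end{proposition}
\begin{proof}
After an affine change of $u$, the equation is one of
\[
 Du=\partial^2u+u\partial u,\qquad Du=\partial^3u-6u\partial u,\qquad
 Du=\partial^3u-6(u^2+\kappa)\partial u,
\]
with $\kappa\in K\cap\C$. If $v$ is a generic solution of $Dv=\partial^2v$, then
$U(v/K)=\omega$~\cite{Suer}, and $a=2\partial v/v$ is a generic solution of the first
equation. Since $U(v/K\langle a\rangle)\leqslant1$, we get $U(a/K)=\omega$.

If $b$ is a generic solution of the third equation, then $\pm\partial b+b^2+\kappa$ are generic
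solutions of the second. So it suffices to treat the second equation. Take
$\kappa_1,\ldots,\kappa_r\in\C$ algebraically independent over $K$, and a solution $a_0$ generic
over $K(\kappa_1,\ldots,\kappa_r)$. By homogeneity, we can successively choose $b_i$ and
solutions $a_i$, generic over the same field, with
\[
 a_{i-1}=\partial b_i+b_i^2+\kappa_i,\qquad a_i=-\partial b_i+b_i^2+\kappa_i.
\]
Put $S_i=\partial^2-a_i$, $Q=(\partial-b_r)\cdots(\partial-b_1)$ and
$\Pi(\xi)=\prod(\xi+\kappa_i)$. Then
\[
 QS_0=S_rQ,\qquad Q^*Q=(-1)^r\Pi(S_0),\qquad QQ^*=(-1)^r\Pi(S_r).
\]
Let $g$ be an automorphism fixing $K\langle a_0,a_r\rangle$. Then $Q^*(gQ)$ commutes with $S_0$.
A differential operator commuting with $S_0$ is a polynomial in $S_0$ over $\ker\partial$,
unless $a_0$ satisfies a stationary equation of the KdV hierarchy over $\ker\partial$
(see \cite{BC,Dickey}). The latter is impossible, as $a_0$ is $\partial$-transcendental. So
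$Q^*(gQ)=R(S_0)$ for a polynomial $R$. Multiplying this operator by its adjoint gives
$R^2=\Pi\cdot g\Pi$. Both factors are monic and squarefree, so $g\Pi=\Pi$. Hence the
$\kappa_i$ are algebraic over $K\langle a_0,a_r\rangle$, and
\[
 U(p)\geqslant U(a_r/K\langle a_0\rangle)
 \geqslant U(\kappa_1,\ldots,\kappa_r/K\langle a_0\rangle)=r
\]
for every $r$.
\end{proof}

Theorem~\ref{family} follows from Propositions~\ref{rankone} and~\ref{rankomega} and
Lemma~\ref{invariant}.

\begin{remark}\label{final}
We add three comments on Theorem~\ref{main}.
\begin{enumerate}
\item Time-dependent coefficients cannot be omitted from
Definition~\ref{integrable}. Take $x,t\in K$ with $\partial x=Dt=1$ and $Dx=\partial t=0$. The
substitution $u=t^{-1}v(xt^{-1/2},-2t^{-1/2})-x/(2t)$ turns the cylindrical KdV equation
\[
 Du=\partial^3u+u\partial u-u/(2t)
\]
into KdV, so its generic type has rank $\omega$. Its density $\rho_1=-u/3$ is quasi-conserved
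but not conserved.
\item The condition on the separant matters. The Harry Dym equation $Du=u^3\partial^3u$ is
integrable in the classical sense, but $u^3$ is an invariant, so its generic type has
rank $1$.
\item Infinite rank is not the only model-theoretic property which forces formal
integrability. The same conclusion holds if forking on $p$ is nontrivial, or if $p$ is minimal
and infinitely many of its realizations are algebraic over a single one.
\end{enumerate}
\end{remark}

We do not know whether the converse of the last assertion of Theorem~\ref{main} holds.

\begin{question}
Does the generic type of every formally integrable equation \eqref{evolution} have Lascar
rank $\omega$?
\end{question}

\end{document}
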